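\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainclaim}[thm]{Main Claim}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem*{theorem}{Theorem}

\newcommand{\re}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\w}{{\mathsf w}}
\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\rk}{{\mathrm{rk}}}
\newcommand{\Spec}{{\mathrm{Sp}}}
\newcommand{\Sig}{{\boldsymbol\Sigma}^0}
\newcommand{\Pii}{{\boldsymbol\Pi}^0}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
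\newcommand{\twoom}{2^\omega}
\newcommand{\twolom}{2^{<\omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Baire orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Baire order of a separable metric space is the length of its Borel hierarchy.
We show that the set of Baire orders of uncountable spaces can be forced to be any closed subset
of $[2,\omega_1]$ containing $\omega_1$, for instance the set of even ordinals in this interval.
No other sets are possible. Our models settle three problems of A. Miller.
\end{abstract}


\section{Introduction}

The {\em Baire order} $\ord(X)$ of a separable metric space $X$ is the least $\alpha\geq 1$ such that all
Borel subsets of $X$ are $\Sig_\alpha$ in $X$; it is $\omega_1$ if no countable $\alpha$ has this property.
A space of order $\alpha$ in which every subset is Borel is a {\em $Q_\alpha$-set}.
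Write $\Spec$ for the set of orders of uncountable separable metric spaces. Three facts about $\Spec$
hold in ZFC. It is contained in $[2,\omega_1]$, because an uncountable space has a non-isolated point.
It contains $\omega_1$, the order of the real line. And it is closed: if the orders of spaces $X_n$
increase strictly to $\lambda$, then their topological sum has order $\lambda$.

The question which ordinals belong to $\Spec$ goes back to Mazurkiewicz. Both extremes are consistent.
Kunen proved that CH implies $\Spec=[2,\omega_1]$, and Miller built a model of $\Spec=\{\omega_1\}$.
These results are in~\cite{Mi79}, along with models containing $Q_\alpha$-sets;
see~\cite{Mi95} for the Cohen and random models. To our knowledge, no model was known in which $\Spec$
has a gap, that is, fails to be an interval. Miller~\cite[Problem 7.3]{Mi96} asked whether
the Baire orders can be exactly the even ordinals up to $\omega_1$.
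(Countable spaces have order $1$ or $2$, and we disregard them.)

We prove that the three facts above are the only restrictions on $\Spec$.

\begin{theorem}
Assume GCH. Let $C\sub[2,\omega_1]$ be closed with $\omega_1\in C$, and let $(c_i : 1\leq i\leq\rho)$
be its increasing enumeration. Let $\theta$ be the successor of an uncountable regular cardinal.
Then there is a cofinality preserving forcing extension with $\cc=2^{<\theta}=\theta$ in which
every separable metric space of size $\aleph_i<\theta$, $1\leq i\leq\rho$, has order $c_i$,
and is a $Q_{c_i}$-set if $c_i<\omega_1$. In particular, $\Spec=C$ holds there if $\theta>\aleph_\rho$.
\end{theorem}

So Miller's question has a positive answer. He also asked whether a space of size $\aleph_1$
must fail to be a $Q_\omega$-set~\cite[Problem 7.7]{Mi96}, and whether the hierarchy generated by the abstract rectangles in
$\omega_2\times\omega_2$ must reach all subsets at a finite level if it does so at level
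$\omega$~\cite[Problem 7.6]{Mi96}. The case $C=\{\omega,\omega_1\}$, $\theta=\aleph_2$ gives negative
answers to both (Corollary~\ref{rect-cor}).

The model is obtained by a finite support iteration of Miller's $\alpha$-forcing~\cite{Mi79}, which makes
each set of $\aleph_i$ reals $\Sig_{c_i}$ relative to the reals constructed so far. The difficulty is to keep
the order of {\em every} set of size $\aleph_i$ in the final model from dropping below $c_i$, even by one.
We follow the plan by which Brendle~\cite{Br16} showed that iterated Q-set forcing
on a set of Cohen reals does not make its square a Q-set. One puts the name of a supposedly simple
set into a small elementary submodel, tests it at a point outside the submodel, and
replaces conditions by others with the same finite {\em pattern}.
In~\cite{Br16} the replacement is possible because the points in the conditions are Cohen reals.
Our points are arbitrary reals, and we use instead that the instances of a pattern are parametrized by a compact space.
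This shows that projecting to an initial segment of the iteration does not raise
Borel complexity (Main Claim~\ref{proj-claim}), in analogy with Vaught's transforms~\cite{Va74}.

Several other ingredients are borrowed. Claim~\ref{rank-claim} adapts the rank argument of~\cite{Mi79},
and the idea of using different cardinalities for $Q_\alpha$-sets of different orders is also Miller's.
Compactness plays a similar role in his treatment of eventually different forcing~\cite{Mi81} and in the analysis of
Kumabe--Slaman forcing in~\cite{SS99}. Countable limit ordinals which are isolated in $C$ require a preliminary
Easton product. For the even ordinals this product is trivial, and Lemma~\ref{guess-lem} can be skipped.


\section{Proof of the Theorem}

A separable metric space of size less than $\cc$ is zero-dimensional and hence embeds into $\twoom$.
So we work with subsets of $\twoom$, whose elements we call reals. Note that $Y\sub X$ implies $\ord(Y)\leq\ord(X)$.
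Throughout, $\chi$ is a sufficiently large regular cardinal.

We begin with the iterands. For $2\leq\alpha<\omega_1$, an {\em $\alpha$-tree} is a tree $T\sub\omega^{<\omega}$
with a function $\rk:T\to[1,\alpha]$ such that $\rk(\emptyset)=\alpha$ and
\begin{itemize}
\item if $\rk(t)=1$ then $t$ is a leaf, and otherwise $t\cat n\in T$ for all $n$,
\item if $\rk(t)=\beta+1>1$ then $\rk(t\cat n)=\beta$ for all $n$,
\item if $\rk(t)$ is a limit then the ordinals $\rk(t\cat n)$ are at least $2$ and increase strictly to $\rk(t)$.
\end{itemize}
An {\em atom} is either a pair $(t,z)$ with $t\in T\sem\{\emptyset\}$ and $z\in\twoom$, or a pair $(t,\sigma)$ with
$t$ a leaf and $\sigma\in\twolom$. Its {\em rank} is $\rk(t)$. The atoms $(\la n\ra,z)$ with $z\in\twoom$
are the {\em top atoms}. The following pairs of atoms {\em clash}:
\begin{itemize}
\item $(t,z)$ and $(t\cat n,z)$,
\item $(t,z)$ and $(t,\sigma)$, if $\sigma\sub z$.
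\end{itemize}
A finite set of atoms is {\em consistent} if no two of its members clash, and two such sets are {\em compatible} if their
union is consistent. For a set $R$ of top atoms, let $\QQ(T,R)$ be the collection of consistent sets all of whose
top atoms lie in $R$, ordered by reverse inclusion. For conditions, compatibility as just defined agrees with
compatibility in the forcing.

A {\em pattern} $\w$ consists of a finite set $s$ of atoms of the second kind and a finite sequence of pairs
$(t_j,\tau_j)\in(T\sem\{\emptyset\})\times\twolom$, $j<m$, such that the set
\[ s\cup\{(t_j,z_j):j<m\} \]
is consistent for every $\bar z$ in the {\em box} $\prod_{j<m}[\tau_j]$. These sets are the {\em instances} of $\w$.
There are only countably many patterns, and they are the same in all models containing $T$.
Call $\w$ {\em plain} if no $t_j$ has length $1$. Instances of plain patterns belong to $\QQ(T,R)$ for every $R$.
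Let $\w[l]$ be the finite set of patterns obtained by extending each $\tau_j$ by $l$ digits.
The empty pattern $\emptyset$ has the trivial condition as its only instance.

\begin{lem} \label{pattern-lem}
{\rm (i)} If $q$ and $q'$ are compatible, they are instances of patterns $\w$ and $\w'$ such that
all instances of $\w$ are compatible with all instances of $\w'$.

{\rm (ii)} $\QQ(T,R)$ is $\sigma$-linked.

{\rm (iii)} Every family $\K$ of consistent sets has a countable subfamily $\K'$ such that any set compatible
with some member of $\K$ is compatible with some member of $\K'$.
\end{lem}

\begin{proof}
Consistency amounts to finitely many requirements of the forms $z\neq z'$ and $\sigma\not\sub z$.
These survive when the reals in the atoms are moved slightly and independently of each other.
So (i) holds if the $\tau_j$ are long enough. For (ii), apply (i) with $q=q'$.
For (iii), choose an instance in $\K$ of each pattern which has one, and use (i).
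\end{proof}

Given a $\QQ(T,R)$-generic filter $K$, define for $t\in T\sem\{\emptyset\}$
\[ B_t=\begin{cases}
 \twoom\sem\bigcup\{[\sigma]:(t,\sigma)\in\bigcup K\} & \mbox{if $t$ is a leaf,}\\
 \twoom\sem\bigcup_n B_{t\cat n} & \mbox{otherwise.}
\end{cases} \]
Then $B_t$ is $\Pii_{\rk(t)}$, and so $\bigcup_n B_{\la n\ra}$ is $\Sig_\alpha$. In further extensions these sets are
reinterpreted by their codes.

\begin{lem} \label{generic-lem}
Let $z$ be a real of the ground model.

{\rm (i)} $z\in B_t$ iff $(t,z)\in\bigcup K$. Also, every condition not containing $(t,z)$ has an extension
forcing $z\notin\dot B_t$.

{\rm (ii)} If $(\la n\ra,z)\in R$ for infinitely many $n$, then $z\in\bigcup_n B_{\la n\ra}$. If there is no such $n$,
then $z\notin\bigcup_n B_{\la n\ra}$.
\end{lem}

\begin{proof}
(i) Suppose $(t,z)\notin q$. If $t$ is a leaf, we can add $(t,z\re l)$ to $q$ for large $l$. Otherwise we can add
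$(t\cat n,z)$ for large $n$. Therefore $\bigcup K$ contains either $(t,z)$ or an atom of this kind, but not both.
Both statements follow by induction on $\rk(t)$.

(ii) If $n$ is large for a given condition and $(\la n\ra,z)\in R$, this atom can be added to the condition. Now use (i).
\end{proof}

Next we prepare the ground model $V$, which satisfies GCH. Put $\Theta=H(\theta)^V$ and
\begin{align*}
I&=\{i\leq\rho : i \mbox{ is a successor, } \aleph_i<\theta \mbox{ and } c_i<\omega_1\},\\
L&=\{\aleph_i : i\in I \mbox{ and } c_i \mbox{ is a limit ordinal}\}.
\end{align*}
Let $\EE$ be the full support product, over $\nu\in L$, of the forcings of partial functions from
$\theta\times\nu$ to $\omega$ of size less than $\nu$. Since $L$ consists of successor cardinals below $\aleph_{\omega_1}$,
this is an Easton product. We use the following standard facts~\cite[Chapter 15]{Je03}. The forcing $\EE$ preserves
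cofinalities. For regular $\lambda$, the product $\EE^{\leq\lambda}$ of the factors with $\nu\leq\lambda$ is $\lambda^+$-cc, and
the product $\EE^{>\lambda}$ of the others is closed under descending sequences of length at most $\lambda$.
In particular $\EE$ is $\sigma$-closed and $\theta$-cc. Its size is at most $\theta$.

Let $E$ be $\EE$-generic. It adds functions $f^\nu_\gamma:\nu\to\omega$ for $\nu\in L$ and $\gamma<\theta$.
Write $E\re\gamma$ for the part of $E$ which adds the $f^\nu_\epsilon$ with $\epsilon<\gamma$.

\begin{lem} \label{guess-lem}
Let $\kappa=\mu^+\in L$. For $\gamma<\theta$, let $W_\gamma$ be the extension of $V$ by the part of $E$ which adds the
$f^\nu_\epsilon$ with $\nu<\kappa$ or $\epsilon<\gamma$. The following hold in $V[E]$.

{\rm (i)} $[\Theta]^{\leq\mu}\sub W_0$.

{\rm (ii)} Let $k\in\omega$, $S\sub\Theta$ and $x\in H(\chi)$, and for $\gamma<\theta$ let $g_\gamma\in W_\gamma$ be a
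function from $[\Theta]^{\leq\mu}$ to $\kappa$. Then there is $N\prec H(\chi)$ of size $\mu$ with $\mu\cup\{x\}\sub N$ such that
\[ f^\kappa_\gamma(\xi)=k \quad\mbox{whenever } \gamma\in N\cap\theta,\ \xi<g_\gamma(S\cap N) \mbox{ and } \xi\notin N. \]
\end{lem}

\begin{proof}
We argue in $V$. Let $\lambda\leq\mu$ be regular and let $\dot a$ be a name for an element of $V$. By the closure and chain
condition above, we can strengthen the $\EE^{>\lambda}$-part of any condition so that it decides $\dot a$ together with
each member of some maximal antichain of $\EE^{\leq\lambda}$. Call this {\em reducing} $\dot a$.
The new condition forces $\dot a$ to equal an $\EE^{\leq\lambda}$-name with at most $\mu$ possible values.
If $\dot a$ is a name in the subproduct leading to $W_\gamma$, only that subproduct has to be touched.

Such steps can be performed along any well-order of size at most $\mu$, with unions at limits. If $\mu$ is regular,
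use $\lambda=\mu$ throughout. If $\mu$ is singular, label the steps injectively by ordinals $j<\mu$ and use
$\lambda=\max(|j|,\aleph_0)^+$ at the step with label $j$. In either case the factor at $\nu$ is changed fewer than
$\nu$ times, so the unions are conditions. Reducing all entries of a $\mu$-sequence gives (i).

For (ii), fix a condition $e_0$ and names for the given objects. For finite $s\sub\Theta$, let $\dot F(s)$ name the intersection of
$\Theta$ with the Skolem hull of $s\cup\{x\}$ in $H(\chi)^{V[E]}$, with respect to a fixed well-order.
This set is countable and so belongs to $V$. Let $\dot h_\gamma$ name an element of $V$ which is a name for $g_\gamma$
in the subproduct leading to $W_\gamma$.

Construct descending conditions $e_m$ and increasing sets $a_m\in[\Theta]^\mu$, starting with $a_0=\mu$, such that
\begin{itemize}
\item $e_{m+1}$ reduces $\dot F(s)$ for finite $s\sub a_m$, the truth value of $b\in\dot S$ for $b\in a_m$, and
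   $\dot h_\gamma$ for $\gamma\in a_m\cap\theta$,
\item $a_{m+1}$ includes all possible values of these $\dot F(s)$, and contains every $\xi$ such that some
   $(\gamma,\xi)$ is in the domain of $e_{m+1}(\kappa)$.
\end{itemize}
Let $e$ and $a$ be the unions. Then $e$ forces that the hull $N$ of $a\cup\{x\}$ satisfies $N\cap\Theta=a$.
It also forces $\dot S\cap a$ to equal a name in the subproduct leading to $W_0$. Hence, for $\gamma\in a\cap\theta$,
it forces $\dot g_\gamma(\dot S\cap a)=\dot\xi_\gamma$, where $\dot\xi_\gamma$ is a name for an ordinal below $\kappa$ in the
subproduct leading to $W_\gamma$.

Now go through the $\gamma\in a\cap\theta$ in increasing order. At step $\gamma$, reduce $\dot\xi_\gamma$, and let
$\delta_\gamma<\kappa$ bound its possible values. Row $\gamma$ of the factor at $\kappa$ is still as in $e$, so its
domain is contained in $a$. Extend this row by giving it the value $k$ on $\delta_\gamma\sem a$.
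The condition obtained at the end forces that $N$ is as required.
\end{proof}

We now define the iteration. For $i\in I$, fix in $V$ a $c_i$-tree $T^i$ whose nodes of length $1$ have rank at least
$c_j$ for all $j<i$. This is possible because $i$ is a successor. Since $\EE$ is $\theta$-cc and $\theta^{<\theta}=\theta$,
there is in $V$ a list of names $(\dot d_\gamma:\gamma<\theta)$ such that $\dot d_\gamma$ depends only on $E\re\gamma$ and every
element of $\Theta^{<\theta}$ in $V[E]$ equals $d_\gamma$ for unboundedly many $\gamma$.

In $V[E]$, let $(\PP_\gamma:\gamma\leq\theta)$ be the finite support iteration of the forcings
$\dot\QQ_\gamma=\QQ(T_\gamma,\dot R_\gamma)$, computed in the $\PP_\gamma$-extension, which are given as follows.
\begin{itemize}
\item Suppose $i\in I$ and $d_\gamma=(\dot z^\gamma_\xi:\xi<\aleph_i)$ is a sequence of nice $\PP_\gamma$-names for reals
   which are forced to be distinct. Then $\gamma$ is an {\em $i$-stage}. We let $T_\gamma=T^i$, and $\dot R_\gamma$ names
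   \[ \begin{cases}
   \{(\la n\ra,z^\gamma_\xi):\xi<\aleph_i,\ n\in\omega\} & \mbox{if } \aleph_i\notin L,\\
   \{(\la n\ra,z^\gamma_\xi):\xi<\aleph_i,\ n\geq f^{\aleph_i}_\gamma(\xi)\} & \mbox{if } \aleph_i\in L.
   \end{cases} \]
\item At all other stages $R_\gamma=\emptyset$. If $d_\gamma=\la T\ra$, where $T$ is an $\alpha$-tree for some $\alpha$,
   then $T_\gamma=T$. Otherwise $T_\gamma$ is the $2$-tree.
\end{itemize}
A condition $p$ is a finite partial function, and $p(\gamma)$ is a nice name which the trivial condition forces to be in
$\dot\QQ_\gamma$. We read $p(\gamma)$ as $\emptyset$ outside the domain. Here finite sets of atoms are coded by reals,
and nice names are given by countably many countable antichains. As $\EE$ adds no countable sequences, induction on
$\gamma$ shows that conditions and nice names for reals belong to $\Theta$, and that $\PP_\gamma\in V[E\re\gamma]$.

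Let $G$ be generic for $\PP=\PP_\theta$ over $V[E]$, and put $G_\gamma=G\cap\PP_\gamma$. The forcing $\PP$ is ccc, has size
$\theta$, and adds Cohen reals cofinally often. Thus $\cc=2^{<\theta}=\theta$ in $V[E][G]$.\begin{cor} \label{upper-cor}
In $V[E][G]$, if $X\sub\twoom$ has size $\aleph_i<\theta$, where $1\leq i<\rho$, then every subset of $X$ is
$\Sig_{c_i}$ in $X$.
\end{cor}

\begin{proof}
Since $i$ is countable, every subset of $X$ is a countable union of singletons and of sets $A$ with $|A|=\aleph_j$ for
some $j\in I$, $j\leq i$. Such an $A$ is enumerated at a $j$-stage $\gamma$ with $X\sub V[E][G_\gamma]$.
By Lemma~\ref{generic-lem} (ii), it is $\Sig_{c_j}$ in $X$.
\end{proof}

The matching lower bound comes from the next statement.

\begin{mainlem} \label{main-lem}
Let $i\leq\rho$ be a successor with $\kappa=\aleph_i<\theta$, and let $2\leq\eta<c_i$. In $V[E][G]$,
every $Y\sub\twoom$ of size $\kappa$ has a subset which is $\Pii_\eta$ but not $\Sig_\eta$ in $Y$.
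\end{mainlem}

\begin{proof}
Work in $V[E]$, and write $\kappa=\mu^+$. Let $(\dot y_\xi:\xi<\kappa)$ be nice names for reals which are forced to be
distinct, and let $\dot Y$ name the set they enumerate. Choose $\gamma_0<\theta$ such that they are $\PP_{\gamma_0}$-names,
their sequence lies in $V[E\re\gamma_0]$, $R_{\gamma_0}=\emptyset$, and $T_{\gamma_0}$ is an $(\eta+2)$-tree.
The node $t^*=\la 0,0\ra$ has rank $\eta$. Let $\dot B$ name the $\Pii_\eta$ set $B_{t^*}$ added at stage $\gamma_0$.
Towards a contradiction, suppose that $\dot A$ is a name for a $\Sig_\eta$ set and that some $p^*\in\PP$ forces
$\dot A\cap\dot Y=\dot B\cap\dot Y$.

Write $\dot A=\bigcup_n(\twoom\sem\dot A_n)$, where $\dot A_n$ names a $\Sig_{\eta_n}$ set and $(\eta_n:n\in\omega)$ lists
each ordinal in $[1,\eta)$ infinitely often. Decompose the $\dot A_n$ in the same way, and continue until names for open
sets are reached. For each of these countably many names $\dot U$ and each $\sigma\in\twolom$, fix an antichain which is
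maximal among the conditions forcing $[\sigma]\sub\dot U$.

Call $N\prec H(\chi)$ {\em suitable} if $|N|=\mu\sub N$ and $N$ contains all objects introduced so far. The next
definitions apply to any suitable $N$; a particular one will be selected in Claim~\ref{N-claim}. Put
\[ J=N\cap[\gamma_0,\theta],\qquad \delta=\min(\kappa\sem N),\qquad \dot y=\dot y_\delta. \]
Let $\BB_\gamma$ be the Boolean completion of $\PP_\gamma$, viewed as a complete subalgebra of $\BB_\theta$, and let
$\pi_\gamma(b)$ be the least element of $\BB_\gamma$ above $b$. The map $\pi_\gamma$ preserves joins.

For $\gamma\in J$ and $1\leq\beta\leq\eta$ we define {\em $\gamma$-terms of class $\beta$} and their values in $\BB_\gamma$.
Each term carries $\gamma$ and $\beta$ as labels.
\begin{itemize}
\item A $\gamma$-term of class $1$ is a set $u\sub\twolom\times(\PP_\gamma\cap N)$. Its value is
   \[ \|u\|=\bigvee\{\|\sigma\sub\dot y\|\wedge p:(\sigma,p)\in u\}. \]
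\item A $\gamma$-term of class $\beta>1$ is a set $u$ of at most $\mu$ many $\gamma$-terms of classes less than $\beta$.
   Its value is $\|u\|=\bigvee_{v\in u}\neg\|v\|$.
\end{itemize}
Our decomposition of $\dot A$ gives a $\theta$-term $u^*$ of class $\eta$ with $\|u^*\|=\|\dot y\in\dot A\|$.
The term $u^*$ is the same for all suitable $N$. It is built from countably many conditions, so it belongs to $V$.

By the ccc and elementarity, every $b\in\BB_\gamma\cap N$ is the join of the conditions in $\PP_\gamma\cap N$ below it.
We identify $b$ with the term $\{(\emptyset,p):p\in\PP_\gamma\cap N,\ p\leq b\}$ of class $1$. The following operations on
$\gamma$-terms have the expected effect on values.
\begin{itemize}
\item If $v$ has class $\zeta<\eta$, then $\neg v$ is the term $\{v\}$ of class $\zeta+1$.
\item The class of a term can be raised. For a term of class $1$, replace each member $(\sigma,p)$ by the term consisting of
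   all $(\sigma',p')$ with $\sigma'\perp\sigma$ or $p'\perp p$. For other terms just change the label.
\item To form the join of at most $\mu$ terms, raise them to the supremum of their classes and take the union.
\item The meet of terms $u,u'$ of class $1$ is the set of all pairs in $\twolom\times(\PP_\gamma\cap N)$ which extend, in both
   coordinates, a member of $u$ and a member of $u'$. In the other cases, raise $u$ and $u'$ to the larger of their classes
   and take $\{v\vee v':v\in u,\ v'\in u'\}$.
\end{itemize}

We need two more operations. Let $\gamma\in J\cap\theta$. For $p\in\PP_{\gamma+1}$ and plain patterns $\w,\w'$ of
$T_\gamma$, let $b_\gamma(p,\w,\w')\in\BB_\gamma$ be the meet of $p\re\gamma$ with the Boolean value of
\[ \mbox{``$p(\gamma)\cup q\cup q'$ is consistent for all instances $q$ of $\w$ and $q'$ of $\w'$''.} \]
It belongs to $N$ if $p$ does. For a $(\gamma+1)$-term $u$ and a plain pattern $\w$, we define $\gamma$-terms
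$u\la\w\ra$ and $u/\w$ by recursion on the class of $u$. If the class is $1$, let $u\la\w\ra$ consist of all $(\sigma,p')$ such that
$p'\in\PP_\gamma\cap N$ and $p'\leq b_\gamma(p,\w,\emptyset)$ for some $p$ with $(\sigma,p)\in u$. Otherwise let
\begin{equation} \label{local-eq}
u\la\w\ra=\bigvee_{v\in u}\ \bigvee_{p\in\PP_{\gamma+1}\cap N}\ \bigvee_{\w'\ \mathrm{plain}}
   \Big(b_\gamma(p,\w,\w')\wedge\neg\big((v\wedge p)/\w'\big)\Big).
\end{equation}
In both cases let
\begin{equation} \label{compact-eq}
u/\w=\bigvee_{l\in\omega}\ \bigwedge_{\w'\in\w[l]}u\la\w'\ra.
\end{equation}

Secondly, for $\gamma\leq\epsilon$ in $J$ and an $\epsilon$-term $u$, we define a $\gamma$-term $u\down\gamma$ by recursion on
$\epsilon$ and, for fixed $\epsilon$, on the class of $u$.
\begin{itemize}
\item If $\epsilon=\gamma$, let $u\down\gamma=u$.
\item If $\epsilon>\gamma$ is a successor, let $u\down\gamma=(u/\emptyset)\down\gamma$.
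\item If $\epsilon>\gamma$ is a limit and $u$ has class $1$, let $u\down\gamma=\{(\sigma,p\re\gamma):(\sigma,p)\in u\}$.
\item If $\epsilon>\gamma$ is a limit and $u$ has larger class, let
   \begin{equation} \label{limit-eq}
   u\down\gamma=\bigvee_{v\in u}\ \bigvee_{\epsilon'\in J\cap[\gamma,\epsilon)}\big(\neg(v\down\epsilon')\big)\down\gamma.
   \end{equation}
\end{itemize}
In these formulas, negation is only applied to terms of class less than that of $u$. So, raising the class if necessary,
we may stipulate that $u/\w$ and $u\down\gamma$ have the same class as $u$.

Let $\F$ be the least family of terms which contains $u^*$, contains the members of each of its terms of class greater than
$1$, and is closed under
\[ u\mapsto\neg u,\qquad u\mapsto u\wedge p\quad(p\in\PP\cap N),\qquad u\mapsto u/\w,\qquad u\mapsto u\down\gamma \]
whenever these are defined. Then $|\F|\leq\mu$.

Let $S\sub\Theta$ be the disjoint union of $\theta$, $\PP$, the order and the incompatibility relation of $\PP$, the function
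$\gamma\mapsto T_\gamma$, and the set of tuples $(\gamma,p',p,\w,\w')$ with $p'\leq b_\gamma(p,\w,\w')$.
This set does not depend on $N$. Inspecting the definitions, we see that $\delta$ and $\F$ are computed from $S\cap N$
by an absolute recursion with parameters in $V$. The values of the terms play no role in this computation.

Now let $\gamma\in J\cap\theta$ and step into $V[E][G_\gamma]$, where we write $p(\gamma)$ also for the interpretation of
this name. The conditions of $\QQ_\gamma$ in $N[G_\gamma]$ are exactly the $p(\gamma)$ with $p\in\PP_{\gamma+1}\cap N$.
Call an atom {\em old} if it occurs in one of them. Thus all atoms $(t,\sigma)$ are old, and an atom $(t,z)$ occurring in a
condition of $\QQ_\gamma$ is old iff $z\in N[G_\gamma]$. Say that a consistent set is {\em $\beta$-low} if each of its atoms
is either old, or a non-top atom of rank less than $\beta$. Such a set belongs to $\QQ_\gamma$.

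To each $(\gamma+1)$-term $u\in\F$ of class $\beta$ we attach a set $D_u$ of at most $\mu$ many $\beta$-low conditions.
\begin{itemize}
\item If $\beta=1$, let $D_u=\{p(\gamma):(\sigma,p)\in u,\ \sigma\sub y,\ p\re\gamma\in G_\gamma\}$.
\item If $v$ has class $\zeta<\eta$, let $\K_v$ be the family of $(\zeta+1)$-low sets which are incompatible with every
   member of $D_v$. Let $D'_v\sub\K_v$ be a countable subfamily as in Lemma~\ref{pattern-lem} (iii).
\item If $\beta>1$, let $D_u=\bigcup_{v\in u}D'_v$.
\end{itemize}
Choices are made by taking least nice names in a fixed well-order of $\Theta$ from $V$. Let $H_\gamma$ be the set of reals
occurring in members of the sets $D_u$. It has size at most $\mu$.

\begin{claim} \label{N-claim}
There is a suitable $N$ such that, for each $\gamma\in J\cap\theta$, $\PP_\gamma$ forces:
\begin{itemize}
\item[$(*)$] if $(t,z)\in R_\gamma$ has rank less than $\eta$ and is not old, then $t$ is not a leaf and $z\notin H_\gamma$.
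\end{itemize}
\end{claim}

\begin{proof}
Consider first any suitable $N$. If $R_\gamma=\emptyset$, then $(*)$ is vacuous. If $\gamma$ is a $j$-stage with $j<i$,
then $|R_\gamma|\leq\mu$, so all its atoms are old. If $\gamma$ is a $j$-stage with $j>i$, then all top atoms have rank at
least $c_i>\eta$. If $\gamma$ is an $i$-stage and $c_i$ is a successor, they have rank $c_i-1\geq\eta$.

This leaves the $i$-stages when $\kappa\in L$. Then no node of length $1$ in $T^i$ is a leaf, and we can fix $k$ with
$\rk(\la k\ra)\geq\eta$. Let $\gamma\geq\gamma_0$ be an $i$-stage, and let $W_\gamma$ be as in Lemma~\ref{guess-lem}.
This model contains $\PP_\gamma$ and the sequences $(\dot y_\xi)$ and $(\dot z^\gamma_\xi)$. Apart from parameters in $V$,
the definition of $H_\gamma$ uses only $S\cap N$, the sequence $(\dot y_\xi)$, the filter $G_\gamma$, and the reals of
$V[E][G_\gamma]$, which are those of $W_\gamma[G_\gamma]$. In particular it does not refer to $R_\gamma$.

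Hence $W_\gamma$ contains a map assigning to each $s\in[\Theta]^{\leq\mu}$ a $\PP_\gamma$-name $\dot H_\gamma(s)$ for a set
of at most $\mu$ reals, such that $\dot H_\gamma(S\cap N)$ names $H_\gamma$ for every suitable $N$ containing $\gamma$.
Namely, run the definitions with $s$ in place of $S\cap N$, and return $\emptyset$ if they do not produce such a set.
The $z^\gamma_\xi$ are distinct and $\PP_\gamma$ is ccc, so there is a least $g_\gamma(s)<\kappa$ such that
$\dot z^\gamma_\xi\notin\dot H_\gamma(s)$ is forced for all $\xi\geq g_\gamma(s)$. Then $g_\gamma\in W_\gamma$.
For the remaining $\gamma$, let $g_\gamma$ be constantly $0$.

Take a suitable $N$ as in Lemma~\ref{guess-lem} (ii), and let $\gamma\in J$ be an $i$-stage. Suppose that
$(\la n\ra,z^\gamma_\xi)\in R_\gamma$ has rank less than $\eta$ and is not old. Then $f^\kappa_\gamma(\xi)\leq n<k$ and
$\xi\notin N$. It follows that $\xi\geq g_\gamma(S\cap N)$, and therefore $z^\gamma_\xi\notin H_\gamma$.
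\end{proof}

Fix such an $N$. For the next two claims, let $\gamma\in J\cap\theta$ and work in $V[E][G_\gamma]$. For a $(\gamma+1)$-term
$u$, let $[u]$ be the image of $\|u\|$ under the quotient map from $\BB_{\gamma+1}$ to the completion of $\QQ_\gamma$.

\begin{claim} \label{rank-claim}
For every $(\gamma+1)$-term $u\in\F$ we have $[u]=\bigvee D_u$. If the class of $u$ is less than $\eta$, then also
$\neg[u]=\bigvee D'_u$.
\end{claim}

\begin{proof}
The first equation is clear for class $1$. For larger classes it follows from the second equation for the members of $u$.
By induction, it remains to derive the second equation from the first for a term $u$ of class $\zeta<\eta$.

Each member of $D'_u$ is incompatible with all of $D_u$ and so lies below $\neg[u]$. Conversely, let $q\leq\neg[u]$.
We must show that $q$ is compatible with a member of $D'_u$. By the choice of $D'_u$, it is enough to find a member of
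$\K_u$ compatible with $q$.

Consider the triples $(t,n,z)$ such that $(t,z)\in q$ and $\rk(t\cat n)<\zeta<\rk(t)$. For such a triple $\rk(t)$ is a
limit. Hence there are only finitely many of them, and $t\cat n$ is not a leaf. Also $(t\cat n,z)\notin q$.
Take $m$ larger than all these $n$ and all entries of nodes occurring in $q$, and add to $q$ the atom
$(t\cat n\cat m,z)$ for each triple. This creates no clash, and the new atoms are non-top atoms of rank less than $\zeta$.
From the resulting condition, delete those atoms which are not old and are either top atoms or of rank greater than $\zeta$.
What remains is a $(\zeta+1)$-low set $\hat q$ compatible with $q$.

Let $d\in D_u$. Some atom of $q$ clashes with an atom of $d$. If the former belongs to $\hat q$, then $\hat q$ is
incompatible with $d$. Otherwise it is a deleted atom $(t,z)$, and $z\notin N[G_\gamma]$.
If $\rk(t)\leq\zeta$, it is a top atom of rank less than $\eta$. By $(*)$, $t$ is then not a leaf and $z$ does not occur in $d$,
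so there could be no clash. Therefore $\rk(t)>\zeta$, and again $t$ is not a leaf. The clashing atom of $d$ must have the form
$(t',z)$. It is not old and $d$ is $\zeta$-low, so $\rk(t')<\zeta$. Thus $t'=t\cat n$ for one of our triples, and
$(t\cat n\cat m,z)\in\hat q$ clashes with $(t',z)$. This proves $\hat q\in\K_u$.
\end{proof}

\begin{claim} \label{compact-claim}
Let $u\in\F$ be a $(\gamma+1)$-term and let $\w$ be a plain pattern. Then $\|u/\w\|\in G_\gamma$ iff every instance of
$\w$ is compatible with $[u]$.
\end{claim}

Here $G_\gamma$ is identified with the ultrafilter it generates on $\BB_\gamma$.

\begin{proof}
We use induction on the class of $u$. Call a plain pattern $\w$ {\em good} if $\|u\la\w\ra\|\in G_\gamma$.
Shrinking the box of $\w$ can only increase $b_\gamma(p,\w,\w')$, so it preserves goodness. We verify:
\begin{itemize}
\item[(a)] every instance of a good pattern is compatible with $[u]$;
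\item[(b)] if the instance $q$ of a plain pattern $\w$ given by $\bar z$ is compatible with $[u]$, then for some $l$ the
   member of $\w[l]$ whose box contains $\bar z$ is good.
\end{itemize}
The claim follows from these and~(\ref{compact-eq}). Indeed, (a) gives one direction. If all instances of $\w$ are
compatible with $[u]$, then (b) and the compactness of the box yield an $l$ for which all members of $\w[l]$ are good.

If $u$ has class $1$, then $\w$ is good iff a single member of $D_u$ is compatible with all its instances.
So (a) is clear, and (b) holds because consistency survives small changes of $\bar z$.

Suppose the class is larger. For (a), let $v,p,\w'$ witness in~(\ref{local-eq}) that $\w$ is good. Then
$p\re\gamma\in G_\gamma$. By the induction hypothesis for $v\wedge p$, some instance $q'$ of $\w'$ is incompatible with
$[v]\wedge p(\gamma)$. Since $b_\gamma(p,\w,\w')\in G_\gamma$, the set $p(\gamma)\cup q'$ is a condition compatible with
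all instances of $\w$. It lies below $\neg[v]$, and hence below $[u]$.

For (b), Claim~\ref{rank-claim} gives $v\in u$ and $d\in D'_v$ such that $d\leq\neg[v]$ and $d$ is compatible with $q$.
The top atoms of $d$ are old, so they form a condition $p(\gamma)$ with $p\in\PP_{\gamma+1}\cap N$ and $p\re\gamma$ trivial.
Let $q'$ be the rest of $d$. The set $p(\gamma)\cup q\cup q'$ stays consistent when the reals in $q$ and $q'$ are moved
slightly. Hence there are $l$, a pattern $\w''\in\w[l]$ whose box contains $\bar z$, and a plain pattern $\w'$ with instance
$q'$, such that $b_\gamma(p,\w'',\w')\in G_\gamma$. As $q'$ is incompatible with $[v]\wedge p(\gamma)$, the induction
hypothesis gives $\|(v\wedge p)/\w'\|\notin G_\gamma$. So $\w''$ is good.
\end{proof}

\begin{mainclaim} \label{proj-claim}
If $\gamma\leq\epsilon$ are in $J$ and $u\in\F$ is an $\epsilon$-term, then $\|u\down\gamma\|=\pi_\gamma(\|u\|)$.
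\end{mainclaim}

\begin{proof}
We follow the recursion defining $u\down\gamma$, and may assume $\gamma<\epsilon$. If $\epsilon=\epsilon'+1$, then
$\epsilon'\in J$. Claim~\ref{compact-claim} for the empty pattern says that $\|u/\emptyset\|$ is the Boolean value of
$[u]\neq 0$, which is $\pi_{\epsilon'}(\|u\|)$. Now apply the induction hypothesis to $u/\emptyset$.

Let $\epsilon$ be a limit. For class $1$ it suffices to note that
$\pi_\gamma(\|\sigma\sub\dot y\|\wedge p)=\|\sigma\sub\dot y\|\wedge p\re\gamma$, because $\dot y$ is a $\PP_\gamma$-name.
For larger classes, let $v\in u$ and put $\epsilon^*=\sup(N\cap\epsilon)$, a limit ordinal. Since
$\PP_\epsilon\cap N\sub\PP_{\epsilon^*}$, we have $\|v\|\in\BB_{\epsilon^*}$. Supports are finite, so the union of the
$\PP_{\epsilon'}$ for $\epsilon'\in J\cap[\gamma,\epsilon)$ is dense in $\BB_{\epsilon^*}$. A condition of $\PP_{\epsilon'}$
lies below $\neg\|v\|$ iff it lies below $\neg\pi_{\epsilon'}(\|v\|)$. Using the induction hypothesis for $v$, we get
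\[ \neg\|v\|=\bigvee_{\epsilon'\in J\cap[\gamma,\epsilon)}\neg\pi_{\epsilon'}(\|v\|)
   =\bigvee_{\epsilon'\in J\cap[\gamma,\epsilon)}\|\neg(v\down\epsilon')\|. \]
Each $\neg(v\down\epsilon')$ is an $\epsilon'$-term in $\F$ with $\epsilon'<\epsilon$, so the induction hypothesis applies to it
as well. Taking the join over $v\in u$ and applying $\pi_\gamma$, we obtain the value of~(\ref{limit-eq}).
\end{proof}

Finally, consider $u=(u^*\wedge p^*)\down(\gamma_0+1)$, a term of class $\eta$ in $\F$. By the choice of $p^*$,
the value of $u^*\wedge p^*$ is $\|\dot y\in\dot B\|\wedge p^*$. Since $\|\dot y\in\dot B\|\in\BB_{\gamma_0+1}$,
the Main Claim yields
\[ \|u\|=\|\dot y\in\dot B\|\wedge p^*\re(\gamma_0+1). \]
Take a generic $G_{\gamma_0}$ containing $p^*\re\gamma_0$. By the ccc, $\delta\notin N[G_{\gamma_0}]$, and so
$y=y_\delta\notin N[G_{\gamma_0}]$. Thus $y$ does not occur in $p^*(\gamma_0)$. As $t^*$ is neither a leaf nor of length $1$,
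the set $p^*(\gamma_0)\cup\{(t^*,y)\}$ is a condition, and it lies below $[u]$. Hence $[u]\neq 0$.
By Claim~\ref{rank-claim}, some $\eta$-low condition $d$ lies below $[u]$ and therefore forces $y\in\dot B$.
But $(t^*,y)$ has rank $\eta$ and is not old, so it does not belong to $d$. This contradicts Lemma~\ref{generic-lem} (i).
\end{proof}

The Theorem now follows. In $V[E][G]$, let $|X|=\aleph_i<\theta$ with $1\leq i\leq\rho$. If $i$ is a successor, then
$\ord(X)\geq c_i$ by Main Lemma~\ref{main-lem} and the trivial bound $\ord(X)\geq 2$. If $i$ is a limit, then
$c_i=\sup_{j<i}c_j$ because $C$ is closed, and the same inequality follows by passing to subspaces.
Corollary~\ref{upper-cor} supplies the rest when $c_i<\omega_1$. If $\theta>\aleph_\rho$, every space of size greater than
$\aleph_\rho$ has a subspace of order $c_\rho=\omega_1$, so $\Spec=C$.

\bigskip

We close with the two other problems. A {\em rectangle} is a set $A\times A'$ with $A,A'\sub\omega_2$. The {\em finite levels}
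are obtained from the rectangles by alternately closing under countable unions and countable intersections.

\begin{cor} \label{rect-cor}
It is consistent that all of the following hold.

{\rm (i)} Every set of reals of size $\aleph_1$ is a $Q_\omega$-set.

{\rm (ii)} Every subset of $\omega_2\times\omega_2$ is a countable union of sets from the finite levels.

{\rm (iii)} No finite level contains all subsets of $\omega_2\times\omega_2$.
\end{cor}

\begin{proof}
Use the model for $C=\{\omega,\omega_1\}$ and $\theta=\aleph_2$. Then (i) holds and $2^{\aleph_1}=\aleph_2$.

(ii) Every set of at most $\aleph_1$ reals is meager. Indeed, take a later stage $\gamma$ at which $T_\gamma$ is the $3$-tree and
$R_\gamma=\emptyset$. By Lemma~\ref{generic-lem} the set misses $B_{\la 0\ra}$, so it is covered by the closed sets
$B_{\la 0,n\ra}$, which are nowhere dense by genericity.

Choose distinct reals $x_\alpha$, $\alpha<\omega_2$, with $x_\alpha$ Cohen over $V[E][G_\alpha]$, and let $X$ be the set of
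them. Any $Z\sub X$ of size at most $\aleph_1$ lies in a meager $F_\sigma$ set $M$, and $|M\cap X|\leq\aleph_1$.
So $Z$ is $\Sig_\omega$ in $M\cap X$, and hence in $X$. Let $U\sub\twoom\times\twoom$ be a universal $\Sig_\omega$ set.
Given $D\sub\omega_2\times\omega_2$, we can therefore pick reals $x'_\beta$ such that
\[ \{(\alpha,\beta)\in D:\alpha\leq\beta\}=\{(\alpha,\beta):(x_\alpha,x'_\beta)\in U\}. \]
The right side is a countable union of sets from the finite levels. The other half of $D$ is treated symmetrically.

(iii) Let $D\sub\omega_1\times\omega_2$ have all subsets of $\omega_1$ among its sections. Suppose that $D$ is obtained in $n$
steps from rectangles $A_m\times A'_m$, $m\in\omega$. Adding further rectangles, we may assume that the $A_m$ separate the
points of $\omega_1$. Then $\xi\mapsto\{m:\xi\in A_m\}$ maps $\omega_1$ injectively onto a set of reals all of whose subsets
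are relatively $\Sig_{n+1}$. This contradicts (i).
\end{proof}


\end{document}
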